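# The prescribed Hermitian–Yang–Mills tensor problem for degenerate and indefinite tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang, Yang and Yau proved that, on a Higgs bundle carrying a metric of positive mean curvature, every positive definite tensor is the Hermitian–Yang–Mills tensor of a unique metric. We remove the definiteness assumption. For semipositive tensors on an arbitrary Higgs bundle, we give a necessary and sufficient slope criterion and find all solutions. For tensors of arbitrary sign, under their hypothesis on the bundle, we determine the image of the Hermitian–Yang–Mills map and show that it is a convex cone. For stable bundles we prove explicit criteria of Kazdan–Warner type in every rank.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $(E,\theta)$ be a Higgs bundle of rank $r$. As in [FWYY], $\theta$ is holomorphic, but $\theta\wedge\theta=0$ is not required. A *tensor* is a smooth Hermitian form on $E$, and a *metric* is a positive definite tensor. Put
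$$K_h=\sqrt{-1}\Lambda_\omega\big(F_h+[\theta,\theta^{*h}]\big),\qquad S(h)=h(K_h\,\cdot,\cdot).$$
Thus $S(h)$ is the tensor $\Lambda_\omega(\sqrt{-1}R^{D^h})$ of [FWYY]. Given $\lambda\in\mathbb R$ and a tensor $P$, we study
$$S_\lambda(h):=S(h)-\lambda h=P.\tag{1}$$

Let $\omega_G$ be a Gauduchon metric conformal to $\omega$. Integrals are taken with respect to the probability measure proportional to $\omega\wedge\omega_G^{n-1}$. Then $\int\Delta f=0$, where $\Delta=\sqrt{-1}\Lambda_\omega\partial\bar\partial$. The degree of a sheaf is the integral of the mean curvature of a metric on its determinant, and its slope is $\mu=\deg/\operatorname{rk}$. A *subsheaf* is always coherent, saturated and $\theta$-invariant. A *quotient* is $E/F$ for a subsheaf $F\ne E$. Consider two conditions:

- **(H)** Some metric $h_0$ satisfies $S_\lambda(h_0)>0$.
- **(Q)** Every quotient of $E$ has slope $>\lambda$.

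### Known results

The main theorem of [FWYY], extending [WYY1], says that (1) has a unique solution if $\lambda=0$, (H) holds and $P>0$. Wang–Yang–Yau [WYY2] treat all $\lambda$ under (Q), still with $P>0$; see [It] for Higgs bundles. For $\theta=0$, the equivalence of (H) and (Q) is due to Li–Zhang–Zhang [LZZ].

The strongest results I know are those of Xiong–Yang–Yau [XYY1, XYY2]. They allow $P$ to be quasi-positive, that is, semipositive everywhere and positive definite somewhere. They also solve the equation for a general $P$ when an ordered pair of sub- and supersolutions is given.

For $r=1$, equation (1) is the Kazdan–Warner equation [KW]. When $P$ is the pull-back of a fixed metric by a bundle map, it is an equation of vortex type. Theorem A is modelled on the correspondences for such equations [Br, Mu, LT2], and overlaps with them for such $P$.

### New results

For $P\ge0$, call a subsheaf *null* if $P$ vanishes on it. Consider a third condition:

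- **(N)** Every nonzero null subsheaf has slope $<\lambda$.

**Theorem A.** *Let $(E,\theta)$ and $\lambda$ be arbitrary, and let $P\ge0$. Then (1) is solvable if and only if there is a splitting of Higgs bundles $E=E_0\oplus E_1$, either summand possibly zero, such that*

- *$E_0$ is null and polystable of slope $\lambda$;*
- *$(E_1,P|_{E_1})$ satisfies (Q) and (N).*

*The splitting is unique. The solutions are the orthogonal sums of an arbitrary Hermitian–Einstein metric on $E_0$ and a uniquely determined metric on $E_1$. In particular, under (H), equation (1) is solvable if and only if (N) holds, and the solution is then unique.*

Nothing is assumed about the rank or the kernel of $P$. For quasi-positive $P$, condition (N) is vacuous.

To treat indefinite tensors, we attach to every connection $a$ on $E$ an explicit linear elliptic operator $L_a$ on tensors, defined in (3). Call $a$ *stabilizing* if $L_aw>0$ for some metric $w$. In that case $L_a$ is invertible. Call a metric $h$ *linearly stable* if the derivative of $S_\lambda$ at $h$ maps some metric to a metric.

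**Theorem B.** *Assume (H), and let $\mathcal R$ be the set of all tensors $P$ for which (1) is solvable.*

(a) *$P\in\mathcal R$ if and only if the tensors $L_a^{-1}P$, for $a$ stabilizing, are all bounded below by one metric. In that case*
$$h_P(v,v)=\inf_{a\ \mathrm{stabilizing}}(L_a^{-1}P)(v,v)$$
*is a smooth solution, and $h_P\ge h$ for every metric $h$ with $S_\lambda(h)\le P$.*

(b) *$\mathcal R$ is a convex cone, and $h_{P+P'}\ge h_P+h_{P'}$.*

(c) *$S_\lambda$ maps the linearly stable metrics bijectively onto the $C^0$-interior of $\mathcal R$.*

If $P>0$, every solution is linearly stable. So (c) extends the bijection of [FWYY] to the whole interior of the image. Unrestricted uniqueness fails for indefinite $P$ already in rank one [DL].

**Corollary.** *Assume (H), and let $\Omega\subset M$ be nonempty and open. There is a smooth section $\xi$ of $E^*$, supported in $\Omega$, such that every tensor $P$ satisfies $P+t|\xi|^2\in\mathcal R$ for all sufficiently large $t$.*

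**Theorem C.** *Let $(E,\theta)$ be polystable of slope $\mu$, let $g$ be a metric with $K_g=\mu$, and let $P$ be any tensor.*

(a) *The set $T$ of $\lambda<\mu$ for which (1) is solvable is empty or an interval with right endpoint $\mu$. It is nonempty if and only if*
$$\int\operatorname{tr}_{g|_F}(P|_F)>0\quad\text{for every nonzero Higgs subbundle }F\text{ of slope }\mu.$$
*It equals $(-\infty,\mu)$ if and only if $P\ge0$ and there is no nonzero null subsheaf.*

*Now suppose that $n=1$, $\omega$ has area $1$, $(E,\theta)$ is stable and $P\not\equiv0$. Put*
$$\lambda_+=\min\big(\{\mu+4\pi/r\}\cup\{\mu(Q):Q\text{ a quotient of rank}<r\}\big)>\mu .$$

(b) *For $\lambda=\mu$, equation (1) is solvable if and only if $\int\operatorname{tr}_gP>0$ and $P$ has a negative eigenvalue somewhere.*

(c) *For $\mu<\lambda<\lambda_+$, equation (1) is solvable if and only if $P$ has a negative eigenvalue somewhere.*

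In (b) and (c) the hypothesis (H) fails. Part (c) rests on a Moser–Trudinger inequality for Donaldson's functional (Proposition 7). For $r=1$ the number $4\pi$ cannot be increased, by the Kazdan–Warner obstruction on the sphere. I make no claim about indefinite $P$ when (H) fails, apart from (b) and (c).

## 2. A family of linear operators

In a holomorphic frame of $E$, tensors are Hermitian matrices, with $u(v,v)=v^*uv$. The subscripts $i,\bar i$ refer to a unitary frame of $T^{1,0}M$ and its conjugate. Then
$$S(h)=-\Delta h+\sum_i\big(\partial_{\bar i}h\,h^{-1}\partial_ih+h\theta_ih^{-1}\theta_i^*h-\theta_i^*h\theta_i\big).\tag{2}$$
For any smooth connection $a=d+A$ on $E$, define
$$\begin{aligned}L_au={}&-\Delta u-\lambda u+\sum_i\big(A_i^*\partial_iu+\partial_{\bar i}u\,A_i-A_i^*uA_i\big)\\&+\sum_i\big(A_{\bar i}^*\theta_i^*u+u\theta_iA_{\bar i}-A_{\bar i}^*uA_{\bar i}-\theta_i^*u\theta_i\big).\end{aligned}\tag{3}$$
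Let $a_h=\nabla^h+\theta^{*h}$. Its coefficients are $A_i=h^{-1}\partial_ih$ and $A_{\bar i}=h^{-1}\theta_i^*h$. For an $\operatorname{End}E$-valued one-form $X$, put $h[X]=\sum_i(X_i^*hX_i+X_{\bar i}^*hX_{\bar i})\ge0$. Expanding the squares gives
$$S_\lambda(h)=L_ah+h[a-a_h].\tag{4}$$
This is the completion of squares familiar from Riccati equations in control theory [Wi].

Metrics span the space of tensors, so (4) shows that $L_a$ is globally defined. It also shows that $L_h:=L_{a_h}$ is the derivative of $S_\lambda$ at $h$, and that $L_hh=S_\lambda(h)$.

For an endomorphism $U$, put $D''U=\bar\partial U+[\theta,U]$ and $D_h'U=\partial_hU+[\theta^{*h},U]$. Let $U$ be $h$-self-adjoint. The components of $D_h'U$ are then, up to sign, the adjoints of those of $D''U$. If $U>0$, then $a_{hU}-a_h=U^{-1}D_h'U$. The derivative of $K_h$ in the direction $hU$ is
$$\square_hU=\sqrt{-1}\Lambda_\omega\bar\partial\partial_hU+\sum_i[\theta_i,[\theta_i^{*h},U]].$$
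The Leibniz rule gives
$$\begin{gathered}h^{-1}L_h(hU)=\square_hU+U(K_h-\lambda),\qquad \operatorname{tr}\square_hU=-\Delta\operatorname{tr}U,\\ \operatorname{tr}(U\square_hU)=-\tfrac12\Delta\operatorname{tr}U^2+|D''U|_h^2.\end{gathered}\tag{5}$$

Throughout, $g$ is a reference metric on $E$ and $H=g^{-1}h$. Take the $g$-trace of (4) with $a=a_g$ and use (5). This gives
$$-\Delta\operatorname{tr}H\le\operatorname{tr}\big(H(K_h-K_g)\big),\tag{6}$$
with equality everywhere only if $a_h=a_g$. Applying (6) to $h/\operatorname{tr}H$ gives
$$-\Delta\log\operatorname{tr}H\le\operatorname{tr}\big(H(K_h-K_g)\big)/\operatorname{tr}H.\tag{7}$$
The roles of $g$ and $h$ may be exchanged in both inequalities.

**Lemma 1.** (a) *If $u\ge0$ and $L_au>0$, then $u>0$.*

(b) *If $a$ is stabilizing, then $L_a:C^{k+2,\alpha}\to C^{k,\alpha}$ is invertible and its inverse preserves order.*

*Proof.* (a) Suppose that $u(x)v=0$ with $v\ne0$. Take a local holomorphic section $s$ with $s(x)=v$ and $\partial_is(x)=-A_iv$. The function $f=s^*us$ has a minimum at $x$, so (3) gives
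$$(L_au)(v,v)=-\Delta f(x)-\sum_i\big(u(A_{\bar i}v,A_{\bar i}v)+u(\theta_iv,\theta_iv)\big)\le0,$$
a contradiction.

(b) Let $w>0$ satisfy $L_aw>0$, and suppose that $L_au\ge0$. If $u\not\ge0$, let $c>0$ be the least number with $u+cw\ge0$. Then $u+cw$ is degenerate somewhere, contradicting (a). Thus $u\ge0$, and in particular $L_a$ is injective. Its principal part is $-\Delta$, so it has index zero. ∎

**Lemma 2.** *Let $C^{-1}g\le h_j\le Cg$ be metrics of class $W^{2,p}$, where $2n<p<\infty$. If $S(h_j)$ is bounded in $L^p$, then $h_j$ is bounded in $W^{2,p}$. If $S_{\lambda_j}(h_j)$ is bounded in $C^\infty$ and $\lambda_j$ is bounded, then a subsequence converges smoothly.*

*Proof.* We use Donaldson's rescaling argument [Do]. By (2) and elliptic estimates, it suffices to bound $m_j=\max|\nabla^gh_j|$. Suppose that $m_j\to\infty$, and dilate coordinates by the factor $m_j$ about a maximum point.

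The rescaled matrices have bounded gradients. The term $S(h_j)$ and the Higgs terms contribute $O(m_j^{2n/p-2})$ in $L^p$ to the rescaled equation. Interior $W^{2,p}$ estimates therefore give a nonconstant $C^1_{\rm loc}$ limit $h$ on $\mathbb C^n$. It is bounded, uniformly positive, and satisfies $\Delta h=\sum\partial_{\bar i}h\,h^{-1}\partial_ih$. In particular it is smooth.

The function $\log\det h$ is bounded and harmonic, hence constant. Each function $v^*hv$ is bounded and subharmonic, so its averages over large balls tend to its supremum. Thus the averages of $h$ tend to a constant matrix $\bar h\ge h$. The averages of $\operatorname{tr}(\bar h-h)\ge0$ tend to zero, so $h(x_k)\to\bar h$ along some sequence of points. Hence $\det\bar h=\det h$. Together with $h\le\bar h$, this forces $h\equiv\bar h$, a contradiction. ∎

## 3. Proof of Theorem B

If $S_\lambda(h)\le P$, then $L_ah\le P$ by (4). Lemma 1 then gives
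$$h\le L_a^{-1}P\quad\text{for every stabilizing }a.\tag{8}$$

**(a)** Necessity follows from (8). Conversely, suppose that $L_a^{-1}P\ge\varepsilon g$ for all stabilizing $a$. Scale $h_0$ so that $R=S_\lambda(h_0)-P>0$. Let $\mathcal T$ be the set of $t\in(0,1]$ for which
$$S_\lambda(h_t)=P+tR$$
has a linearly stable solution. It contains $1$, because $L_{h_0}h_0>0$. It is open, by Lemma 1 and the implicit function theorem.

For $t\in\mathcal T$, put $w_t=L_{h_t}^{-1}R\ge0$. We have $h_t=L_{h_t}^{-1}P+tw_t$ and $L_{h_0}h_t\le P+tR\le L_{h_0}h_0$. Therefore
$$\varepsilon g+tw_t\le h_t\le h_0 .$$
Suppose that $t_j\in\mathcal T$ and $t_j\to t>0$. By Lemma 2 and linear elliptic estimates, a subsequence of $(h_{t_j},w_{t_j})$ converges smoothly to a pair $(h,w)$ with $w\ge0$ and $L_hw=R$. Lemma 1(a) shows that $h$ is linearly stable. Hence $\mathcal T=(0,1]$.

By Lemma 2 again, $h_t$ converges along some sequence $t\to0$ to a solution $h_P$ of (1). Now (8), applied to $h_P$, and the inequality $L_{h_t}^{-1}P\le h_t$ give the infimum formula. By (8), $h_P$ dominates every subsolution.

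In particular, any $P$ that admits a subsolution lies in $\mathcal R$. (For $\theta=0$ and $\lambda=0$ this consequence also follows from [XYY1].)

**(b)** The map $S_\lambda$ is homogeneous of degree one. Taking $a=a_{h+h'}$ in (4) gives $S_\lambda(h+h')\le S_\lambda(h)+S_\lambda(h')$. So $h_P+h_{P'}$ is a subsolution for $P+P'$.

**(c)** Since $\mathcal R$ is closed under adding semipositive tensors, $P$ is interior exactly when $P-\varepsilon g\in\mathcal R$ for some $\varepsilon>0$.

Let $h$ be a linearly stable solution of (1). The implicit function theorem shows that $P$ is interior. Also $h=L_h^{-1}P\ge h_P$, so $h=h_P$.

Conversely, suppose that $S_\lambda(h')=P-\varepsilon g$. Then $h_P-h'\ge0$, and $L_{h_P}(h_P-h')\ge\varepsilon g$ by (4). By Lemma 1(a), $h_P$ is linearly stable. ∎

## 4. Degenerating sequences of metrics

We use two standard facts [UY, Si, LT1].

- The $h$-orthogonal projection $\pi$ onto a subsheaf $F$ lies in $W^{1,2}$, and
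$$\deg F=\int\big(\operatorname{tr}(\pi K_h)-|D''\pi|_h^2\big).\tag{9}$$
- A $W^{1,2}$ orthogonal projection with $(1-\pi)D''\pi=0$ is almost everywhere the projection onto a subsheaf.

Both reduce to the case $\theta=0$, without any integrability assumption. Indeed, invariance means $(1-\pi)\theta\pi=0$, and it implies $\operatorname{tr}(\pi[\theta_i,\theta_i^{*h}])=|[\theta_i,\pi]|_h^2$.

The next lemma is a form of the Uhlenbeck–Yau argument that needs only a one-sided curvature bound.

**Lemma 3.** *Let $h_j\le Cg$ be metrics, let $\nu\in\mathbb R$, and assume one of the following:*

(a) *$S(h_j)\le\nu h_j+\varepsilon_jg$, where $0\le\varepsilon_j\to0$;*

(b) *$S(h_j)\ge\nu h_j$.*

*Then a subsequence converges almost everywhere. For any such subsequence, the kernel of the limit is almost everywhere a subsheaf $N$, possibly $0$ or $E$.*

*In case (a), $\deg(E/N)\le\nu\operatorname{rk}(E/N)$. If $N=E$, the subsequence tends to zero uniformly.*

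*In case (b), $\deg N\ge\nu\operatorname{rk}N$. If $N=0$, the subsequence satisfies $h_j\ge cg$ for some $c>0$.*

*Proof.* For $h=h_j$ and $\delta>0$, put
$$k=h+\delta g,\qquad \pi=\delta(H+\delta)^{-1},\qquad X=(a_g-a_k)\pi^{1/2}.$$
The endomorphism $\pi$ is self-adjoint for both $g$ and $h$, and $0<\pi<1$. Since $a_k-a_g=(H+\delta)^{-1}D_g'H$, we have $D_g'\pi=X\pi^{1/2}$. By (4) with $a=a_k$,
$$S(k)\le S(h)+\delta S(g)-\delta g[a_k-a_g].$$
Take the $k$-trace and integrate. We have $k^{-1}h=1-\pi$, $\delta k^{-1}g=\pi$ and $\int\operatorname{tr}K_k=\int\operatorname{tr}K_h$. Hence
$$\|X\|_{L^2(g)}^2\le\int\operatorname{tr}(\pi K_g)-\int\operatorname{tr}(\pi K_h).\tag{10}$$
The last integral is at least
$$\deg E-\nu\int\operatorname{tr}(1-\pi)-\frac{r\varepsilon_j}{\delta}\quad\text{in case (a)},\qquad \nu\int\operatorname{tr}\pi\quad\text{in case (b)}.$$
So $\limsup_j\|X\|_{L^2}$ is bounded independently of $\delta$. Taking $\delta=1$, Rellich's theorem gives a subsequence with $H_j\to H_\infty$ almost everywhere.

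Now let $j\to\infty$ and then $\delta\to0$. At each stage $\pi$ and $\pi^{1/2}$ converge boundedly almost everywhere, and we take a weak $L^2$ limit of $X$. The final limit $\pi_0$ is the $g$-orthogonal projection onto $\ker H_\infty$. It lies in $W^{1,2}$ and satisfies $D_g'\pi_0=X_0\pi_0$.

Taking adjoints gives $(1-\pi_0)D''\pi_0=0$, so $\pi_0$ defines a subsheaf $N$. Since $|D''\pi_0|\le|X_0|$, the degree inequalities follow from (9), (10) and lower semicontinuity of the norm.

For the remaining claims, suppose that functions $f_j\ge0$ tend to zero boundedly almost everywhere and satisfy $-\Delta f_j\le C(f_j+\varepsilon_j)$. The maximum principle and $L^p$ estimates give
$$f_j\le(C+1)(1-\Delta)^{-1}(f_j+\varepsilon_j)\longrightarrow0\quad\text{uniformly}.$$
In case (a) with $N=E$, this applies to $f_j=\operatorname{tr}H_j$, by (6).

In case (b) with $N=0$, suppose that $m_j=\max\operatorname{tr}H_j^{-1}\to\infty$ along a further subsequence. The same observation applies to $f_j=\operatorname{tr}H_j^{-1}/m_j$, by (6) with $g$ and $h$ exchanged. This contradicts $\max f_j=1$. ∎

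The following facts are known in the usual settings. We include the argument of [WYY2] in order to cover non-integrable $\theta$.

**Lemma 4.** *Conditions (H) and (Q) are equivalent. A polystable Higgs bundle has a metric with $K_h=\mu(E)$.*

*Proof.* By (9), (H) implies (Q).

Conversely, let $\nu\le\mu(E)$ be the supremum of the parameters for which (H) holds. It is not attained, since (H) is an open condition. Take $\nu_j\uparrow\nu$. A fixed small multiple $cg$ is a subsolution of $S_{\nu_j}(h)=g$ for all $j$. So Theorem B gives solutions $h_j\ge cg$.

We have $m_j=\max\operatorname{tr}H_j\to\infty$, since otherwise Lemma 2 would give (H) at $\nu$. Lemma 3(a), applied to $h_j/m_j$, produces a quotient of slope $\le\nu$. Thus (Q) forces $\lambda<\nu$.

For the second claim we may assume that $E$ is stable, of slope $\mu$. By the first claim we can solve $S_{\mu-1/j}(h_j)=g$. Then $\int\operatorname{tr}H_j^{-1}=r/j$, so $m_j\to\infty$. The metrics $h_j/m_j$ satisfy Lemma 3(a) with $\nu=\mu$ and Lemma 3(b) with $\nu=\mu-1$. Part (a) and stability give $N=0$. Part (b) and Lemma 2 then give a limit metric with $K=\mu$. ∎

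## 5. Proof of Theorem A and the Corollary

**Step 1: existence under (Q) and (N).** By Lemma 4, Theorem B applies. The tensor $P+g/j$ has a small multiple of $g$ as a subsolution. Let $h_j$ be its greatest solution. Then $h_j\le h_1$ and $S(h_j)\ge\lambda h_j$. Lemma 3(b) gives a subsheaf $N$ with $\deg N\ge\lambda\operatorname{rk}N$. Moreover,
$$\int\operatorname{tr}\big(\delta(h_j+\delta g)^{-1}P\big)\le\delta\int\operatorname{tr}(h_j^{-1}P)\le\delta(\deg E-r\lambda).$$
Letting $j\to\infty$ and then $\delta\to0$ gives $\int\operatorname{tr}(\pi_0g^{-1}P)=0$. So $N$ is null, and (N) forces $N=0$. Lemmas 3(b) and 2 now give a smooth solution of (1).

**Step 2: uniqueness under (Q) and (N).** By Theorem B(c), it suffices to show that every solution $h$ is linearly stable.

For $t>0$ we have $(L_h+t)h>0$. Lemma 1, with parameter $\lambda-t$, gives a metric $w_t$ with $(L_h+t)w_t=h$. Put $m_t=\max\operatorname{tr}(h^{-1}w_t)$. If $tm_t<1$ for some $t$, then $L_hw_t=h-tw_t>0$, and we are done.

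Otherwise $m_t\to\infty$ as $t\to0$. By elliptic estimates, a subsequence of $w_t/m_t$ converges to a nonzero tensor $hU\ge0$ with $L_h(hU)=0$. By (5), $\int\operatorname{tr}(Uh^{-1}P)=0$. Both $U$ and $h^{-1}P$ are semipositive, so $Uh^{-1}P=0$. Then (5) gives $\square_hU=0$, and hence $D''U=0$.

Thus $U$ is parallel and commutes with $\theta$. Its image is a nonzero null subbundle, of slope $\lambda$ by (9). This contradicts (N).

**Step 3: necessity.** Let $h$ be a solution on an arbitrary $E$. For a subsheaf $F$ with $h$-orthogonal projection $\pi$, formula (9) gives
$$\deg F-\lambda\operatorname{rk}F=\int\operatorname{tr}(\pi h^{-1}P)-\|D''\pi\|^2,$$
$$\deg(E/F)-\lambda\operatorname{rk}(E/F)=\int\operatorname{tr}\big((1-\pi)h^{-1}P\big)+\|D''\pi\|^2.$$
If $F$ violates (N) or (Q), then $D''\pi=0$. So $E=F\oplus F^\perp$ as Higgs bundles, and one of the summands is nonzero and null.

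In that case choose a nonzero null orthogonal Higgs summand $G$ of least rank. By the first formula and minimality, $G$ is stable of slope $\lambda$. The restriction of $h$ to $G^\perp$ solves the equation there. Induction on the rank gives an $h$-orthogonal splitting $E_0\oplus E_1$ as in the theorem.

**Step 4: sufficiency and the set of solutions.** Given such a splitting, $P=0\oplus P|_{E_1}$, because $P\ge0$. Lemma 4 and Step 1 then give a solution.

Let $E_0'\oplus E_1'$ be a second such splitting. A nonzero image of the projection $E_1\to E_0'$ would have slope $>\lambda$ by (Q), and slope $\le\lambda$ by polystability. A nonzero image of $E_0'\to E_1$ would have null saturation of slope $\ge\lambda$, contradicting (N). So both maps vanish, and by symmetry the two splittings coincide. Steps 2 and 3 now describe all solutions.

Finally, under (H), condition (Q) for $E$ forces $E_0=0$. ∎

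**Proof of the Corollary.** Choose a holomorphic coframe $e^1,\dots,e^r$ over a ball in $\Omega$. Choose nonzero bump functions $\chi_1,\dots,\chi_r$ with disjoint supports in that ball, and put $\xi=\sum\chi_\alpha e^\alpha$.

A subsheaf that is null for $|\xi|^2$ is killed by each $e^\alpha$ on an open set, hence on the whole ball. So it is zero. By Steps 1–2 and Theorem B(c), $|\xi|^2$ is interior to $\mathcal R$. Thus $|\xi|^2+P/t\in\mathcal R$ for large $t$, and $\mathcal R$ is a cone. ∎

## 6. Proof of Theorem C(a)

Condition (H) holds for every $\lambda<\mu$. A solution for $\lambda$ is a subsolution for any larger parameter. By Section 3, $T$ is therefore empty or an interval ending at $\mu$.

Let $L$ be the operator $L_g$ with parameter $\mu$, so that $L(gU)=g\square_gU$. By (5), the kernel of $\square_g$ on self-adjoint endomorphisms is $\mathcal Z=\{V:D''V=0\}$. For $V\in\mathcal Z$ we have $\operatorname{tr}(V\square_gU)=-\Delta\operatorname{tr}(VU)$. Since the index is zero, the range of $\square_g$ is $\mathcal Z^\perp$. By (9), the Higgs subbundles of slope $\mu$ are the images of the nonzero projections $\pi\in\mathcal Z$.

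If $h$ solves (1) with $\lambda<\mu$, then $P\ge Lh+(\mu-\lambda)h$ by (4). For each such $\pi$, it follows that
$$\int\operatorname{tr}(\pi g^{-1}P)\ge(\mu-\lambda)\int\operatorname{tr}(\pi H)>0.$$

Conversely, suppose that all these integrals are positive. Write $g^{-1}P=V+\square_gU$ with $V\in\mathcal Z$. The eigenvalues of $V$ are constant and its eigenprojections lie in $\mathcal Z$, so $V>0$. For large $t$, the tensor $tg+gU$ is a metric, and
$$S_\mu(tg+gU)=tS_\mu(g+gU/t)=P-gV+O(1/t)<P.$$
This metric remains a subsolution for $\lambda$ slightly below $\mu$. Hence $T\neq\emptyset$.

Suppose that $T=(-\infty,\mu)$. By (8), $(L+t)^{-1}P>0$ for all $t>0$. Since $(L+t)^{-1}g=g/t$, Lemma 1 gives
$$0<t(L+t)^{-1}P=P-(L+t)^{-1}LP\le P+Cg/t.$$
Hence $P\ge0$. For $P\ge0$, the last assertion of (a) follows from Theorem A. ∎

## 7. Riemann surfaces

Assume the hypotheses of Theorem C(b),(c), and write $\hat K_h=K_h-\mu$. By stability, every endomorphism killed by $D''$ is a constant scalar. Let $\mathcal X$ be the set of metrics $h=ge^s$ of class $W^{2,4}\subset C^1$ with $\int\operatorname{tr}s=0$.

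Donaldson's functional $\mathcal M$ [Si, §5] is scale invariant, and its derivative in the direction $hU$ is $\int\operatorname{tr}(U\hat K_h)$. In a $g$-unitary eigenbasis of $s$, with eigenvalues $\sigma_\alpha$, it is given by
$$\mathcal M(ge^s)=\int\sum_{\alpha,\beta}\psi(\sigma_\alpha-\sigma_\beta)\,|(D''s)_{\alpha\beta}|^2\ge0,\qquad\psi(x)=\frac{e^x-1-x}{x^2}.$$

**Lemma 5.** *If $\mathcal M$ is bounded on a subset of $\mathcal X$, then $e^{|s|}$ is bounded there in every $L^q$, $q<\infty$. If $\int|\hat K_h|_h^4$ is also bounded, then the metrics are uniformly equivalent to $g$ and bounded in $W^{2,4}$.*

*Proof.* Since $s$ is self-adjoint, $D''s$ controls its full covariant derivative. Rellich's theorem and $\int\operatorname{tr}s=0$ give $\|s\|_{L^1}\le C\|D''s\|_{L^1}$. As $\psi(x)\ge c/(1+|x|)$, the Cauchy–Schwarz inequality gives
$$\|D''s\|_{L^1}^2\le C\mathcal M(h)\,(1+\|s\|_{L^1}).$$
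So $\|s\|_{L^1}$ is bounded.

Almost everywhere, $\big|\bar\partial|s|\big|^2\le\sum_\alpha|(\bar\partial s)_{\alpha\alpha}|^2$, and $\psi(0)=\frac12$. Thus $|s|$ is bounded in $W^{1,2}$. Trudinger's inequality gives the first claim.

By (6), $(1-\Delta)\operatorname{tr}H^{\pm1}\le(1+|\hat K_h|_h)\operatorname{tr}H^{\pm1}$. The right side is bounded in $L^2$, so $\operatorname{tr}H^{\pm1}$ is uniformly bounded. Now apply Lemma 2. ∎

Put $I(h)=\int\operatorname{tr}(h^{-1}P)$.

**Lemma 6.** *Let $\Phi:\mathbb R\to\mathbb R$ be Lipschitz. Suppose that $J=\mathcal M+\Phi(I)$ satisfies $J\ge c\mathcal M-C$ on $\mathcal X$, with $c>0$. Then $J$ has a minimizer $h\in\mathcal X$. If $\Phi$ is differentiable at $I(h)$, then $h$ is smooth and*
$$\hat K_h=\Phi'(I(h))\,\big(h^{-1}P-I(h)/r\big).\tag{11}$$

*Proof.* Choose smooth functions $\Phi_\varepsilon\to\Phi$ uniformly, with uniformly bounded derivatives. Put
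$$J_\varepsilon=\mathcal M+\Phi_\varepsilon(I)+\frac\varepsilon4\int|\hat K_h|_h^4 .$$
By Lemma 5, a minimizing sequence has a subsequence converging in $C^1$ and weakly in $W^{2,4}$. Under this convergence the first two terms are continuous and the last is lower semicontinuous. So $J_\varepsilon$ has a minimizer $h=h_\varepsilon$. Comparison with $g$ bounds $\mathcal M(h_\varepsilon)$ independently of $\varepsilon$.

Let $\square^0U$ be the $h$-self-adjoint part of $\square_hU$. On self-adjoint sections, $\square^0:W^{2,4}\to L^4$ has index zero. It is symmetric, because $\omega$ is Kähler. By (5), its kernel consists of the constant scalars and its range is defined by $\int\operatorname{tr}=0$. Put
$$Y=|\hat K_h|_h^2\hat K_h,\qquad Z=\Phi_\varepsilon'(I(h))\big(h^{-1}P-I(h)/r\big).$$
Note that $|\hat K_h|_h^2=\operatorname{tr}\hat K_h^2$. Varying $h$ along $he^{tU}$, with $U\in W^{2,4}$ self-adjoint and $\int\operatorname{tr}U=0$, gives
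$$\int\operatorname{tr}\big(U(\hat K_h-Z)\big)+\varepsilon\int\operatorname{tr}(Y\square^0U)=0.\tag{12}$$
This also holds for $U=\mathrm{Id}$, hence for all self-adjoint $U\in W^{2,4}$.

Solve $\varepsilon\square^0Y'=Z-\hat K_h$ with $Y'\in W^{2,4}$. By (12), $Y-Y'\in L^{4/3}$ annihilates the range of $\square^0$, so it is a constant scalar. Thus $Y\in W^{2,4}$, and we may take $U=Y$ in (12). By (5) and Hölder's inequality,
$$\|\hat K_h\|_{L^4(h)}\le\|Z\|_{L^4(h)}\le C\|e^{|s|}\|_{L^4}\le C',$$
uniformly in $\varepsilon$.

By Lemma 5, a subsequence of $h_\varepsilon$ converges in $C^1$ to an element of $\mathcal X$. The limit minimizes $J$, because $J_\varepsilon(h')\to J(h')$ for each fixed $h'$. Equation (11) is its Euler–Lagrange equation. Smoothness follows from (2) and elliptic regularity. ∎

**Proposition 7.** *If $\mu<\lambda<\lambda_+$ and $\rho=r(\lambda-\mu)$, then*
$$\rho\log\int\operatorname{tr}(h^{-1}g)\le\mathcal M(h)+C\qquad\text{for all }h\in\mathcal X.$$

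*Proof.* We truncate the functional, in the spirit of [JW]. In this proof take $P=g$. Then $I\ge1$ on $\mathcal X$, by Jensen's inequality. Let $\Phi_j(x)=-\rho j\tanh(j^{-1}\log x)$ for $x\ge\frac12$, extended by a constant for $x\le\frac12$. Lemma 6 gives smooth minimizers $h_j$ with
$$\hat K_{h_j}=\frac{\rho_j}r-G_j,\qquad G_j=\frac{\rho_jH_j^{-1}}{I(h_j)},\qquad0<\rho_j\le\rho .$$
Put $u=\log\operatorname{tr}G_j$. By (7), with $g$ and $h$ exchanged,
$$-\Delta u\le e^u,\qquad\int e^u\le\rho<4\pi.$$

We bound $u$ by the classical level-set argument (compare Ding's lemma in [CL]). Let $\alpha(t)$ be the area of $\{u>t\}$, and let $m(t)=\int_{\{u>t\}}e^u$. Then $\alpha\le\rho e^{-t}$, and $m'=e^t\alpha'$ almost everywhere.

Fix $\beta\in(\rho,4\pi)$. Domains of sufficiently small area satisfy the isoperimetric inequality $\mathrm{length}^2\ge\beta\cdot\mathrm{area}$. Also, $\Delta$ is half the Laplace–Beltrami operator. So there is a $t_0$, independent of $j$, such that for almost every $t>t_0$,
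$$\beta\alpha\le\int_{\{u=t\}}|\nabla u|\int_{\{u=t\}}|\nabla u|^{-1}\le-2m\alpha'.$$
That is, $\beta e^t\alpha\le-2mm'$. Integrating over $(t,\infty)$ gives $\beta(m-e^t\alpha)\le m^2$. Combining the last two inequalities,
$$-2m'\ge\beta-m\ge\beta-\rho\quad\text{almost everywhere on }(t_0,\max u).$$
Hence $\max u\le t_0+2\rho/(\beta-\rho)$.

It follows that $-C\le K_{h_j}\le\lambda$. Let $k_j$ be the dual metrics on $(E^*,-\theta^T)$, scaled so that their traces with respect to the dual of $g$ have maximum $1$. Then $-\lambda\le K_{k_j}\le C$. Lemma 3 gives a subbundle $N\ne E^*$ with $\deg N\ge-\lambda\operatorname{rk}N$.

If $N\ne0$, then $N^*$ is a quotient of $E$ of rank $<r$ and slope $\le\lambda$. This contradicts $\lambda<\lambda_+$. So $N=0$, and along a subsequence the $h_j$ are, up to scale, uniformly equivalent to $g$. The normalization in $\mathcal X$ controls the scale, so $I(h_j)\le C$.

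For every $h\in\mathcal X$ we now have $\mathcal M(h)+\Phi_j(I(h))\ge\Phi_j(I(h_j))\ge-\rho\log C$. Let $j\to\infty$. ∎

### Proof of Theorem C(b),(c)

**Necessity.** A solution satisfies $I(h)=r(\mu-\lambda)\le0$. Since $P\not\equiv0$, it cannot be semipositive. If $\lambda=\mu$, integrating (6) gives $I(g)\ge0$. Equality would force $a_h=a_g$, hence $K_h=K_g$ and $P=0$.

For sufficiency, choose a smooth section $\zeta$ of $E$ with $\int P(\zeta,\zeta)<0$. For small $\varepsilon>0$, the metric $(\zeta\zeta^*+\varepsilon g^{-1})^{-1}$ has $I<0$. After scaling, we obtain a smooth metric $k$ with $I(k)=-1$.

**Sufficiency in (c).** Put $\rho=r(\lambda-\mu)$. Choose a number $b$ larger than the value of $\mathcal M-\rho\log(-I)$ at the multiple of $k$ that lies in $\mathcal X$. Define
$$\Phi(x)=\min\{b,-\rho\log(-x)\}\quad(x<0),\qquad\Phi(x)=b\quad(x\ge0).$$
This function is Lipschitz. We have $|I(h)|\le C\int\operatorname{tr}H^{-1}$. So Proposition 7, applied with some $\lambda'\in(\lambda,\lambda_+)$, verifies the hypothesis of Lemma 6.

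The minimizer $h$ has $\Phi(I(h))\le J(h)<b$. Hence $I(h)<0$, and (11) holds with $\Phi'(I(h))=\nu:=-\rho/I(h)>0$. It reads $S_\lambda(h)=\nu P$. Thus $h/\nu$ solves (1).

**Sufficiency in (b).** As in [KW], we minimize under a constraint. Let $m$ be the infimum of $\mathcal M$ over the $W^{2,4}$ metrics with $I\le0$. We claim that there is a constant $C_0\ge0$ such that
$$m\le\mathcal M(h)+C_0I(h)\quad\text{whenever }h\in\mathcal X,\ \mathcal M(h)\le m,\ I(h)>0.\tag{13}$$
Put $h_t=(h^{-1}+tk^{-1})^{-1}\le h$, so that $I(h_t)=I(h)-t$. Integrating (6) for the pair $(k,h_t)$ and using Lemma 5, we get
$$\frac d{dt}\mathcal M(h_t)=-\int\operatorname{tr}(k^{-1}h_t\hat K_{h_t})\le-\int\operatorname{tr}(k^{-1}h_t\hat K_k)\le C\int\operatorname{tr}H\le C_0 .$$
Integrating over $0\le t\le I(h)$ proves (13).

Apply Lemma 6 with $\Phi(x)=(C_0+1)\max(x,0)$. By scale invariance, the minimizer satisfies $J(h)\le m$. Then (13) excludes $I(h)>0$. Thus $h$ minimizes $\mathcal M$ on $\{I\le0\}$.

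Since $P\not\equiv0$, the derivative of $I$ at $h$ is nonzero. The Lagrange multiplier rule gives $\hat K_h=\nu h^{-1}P$ with $\nu\ge0$, and $h$ is smooth by elliptic regularity.

If $\nu=0$, then $K_h=K_g$, and integration shows that equality holds in (6). So $h$ is a constant multiple of $g$, contradicting $I(g)>0\ge I(h)$. Hence $\nu>0$, and $h/\nu$ solves (1). ∎
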